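\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[Subtraction-free bounded ratios]{On subtraction-free bounded ratios of Lorentzian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit ratios of coefficients that are bounded on Lorentzian polynomials but are not subtraction-free on products of linear forms. This disproves the subtraction-free strengthening of boundedness proposed by Bathija, Rohatgi, and Soskin. The property does hold when the degree, the number of variables, or the number of factors in the ratio is at most two, and we show that each of these three bounds is sharp. For ternary forms we also show that no fixed power makes all bounded ratios subtraction-free, and that an integral bounded ratio need not be a product of triangular ratios.
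\end{abstract}

\keywords{Lorentzian polynomials, bounded ratios, Newton polytopes, three-way tables}

\maketitle

\section{Introduction}
A form
\[
f=\sum_{\alpha}c_\alpha\frac{x^\alpha}{\alpha!}
\]
of degree $n\ge2$ in $k$ variables with positive coefficients is \emph{Lorentzian} if each of its partial derivatives of order $n-2$ is a quadratic form with exactly one positive eigenvalue. This class was introduced by Br\"and\'en and Huh \cite{BH}. It contains the volume polynomials of convex bodies with nonempty interior and the products of linear forms with positive coefficients. Many inequalities for such forms, for instance those of Newton and of Alexandrov and Fenchel, say that a ratio
\begin{equation}\label{eq:R}
R=\prod_\alpha c_\alpha^{\gamma_\alpha},\qquad \gamma_\alpha\in\mathbb Z,
\end{equation}
is bounded from above. We ask when such a bound can be checked one monomial at a time.

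For minors of totally positive matrices this question goes back to Fallat, Gekhtman, and Johnson \cite{FGJ}. Soskin and Gekhtman \cite{SG} characterized boundedness in that setting by an inclusion of Newton polytopes. Bounded ratios of Lorentzian quadratic forms were described by Huang, Huh, Soskin, and Wang \cite{HHSW}. Arbitrary degrees were treated by Bathija, Rohatgi, and Soskin \cite{BRS} and by Chen, Gan, Liu, Wang, and Wu \cite{C1,C2}; see also \cite{BK}. In particular, for ternary forms the cone of bounded ratios is generated by the so-called \emph{triangular ratios} \cite{BRS,C1}.

On a product of linear forms, the numerator $N$ and the denominator $D$ of \eqref{eq:R} become polynomials in the coefficients of the factors. The ratio is called \emph{subtraction-free} if, for some constant $C$, the polynomial $CD-N$ has no negative coefficients. In \cite[Section 11]{BRS} this property is proposed, on the basis of computations, as a strengthening of boundedness.

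We show that this strengthening is false. Explicit counterexamples are listed in Theorem~\ref{t:main}: one has degree three, one has three variables, and one has three factors in the numerator and in the denominator. By Theorem~\ref{t:two}, none of these three numbers can be lowered. Together, the two theorems decide the question for all but fourteen pairs $(n,k)$. Theorems~\ref{t:power} and~\ref{t:factor} rule out two natural repairs, already for ternary forms: raising all ratios to a fixed power, and multiplying the numerator and the denominator by a common product of coefficients.

Boundedness places the exponents of $N$ in the Newton polytope of $D$, while the subtraction-free property places them in the support of $D$. This is the difference between a real and an integer three-way table with given line sums. It is well known that real tables cannot always be rounded once there are three layers; see \cite{DO,DGM} for far-reaching results. What has to be shown here is that such a failure can occur at a monomial of the numerator of a ratio that is bounded on \emph{all} Lorentzian polynomials.

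Section 2 fixes notation and states the conjecture. Section 3 treats the cases in which it holds. In Section 4 we introduce a family of bounded ratios and derive a necessary condition for their powers to be subtraction-free. The counterexamples are in Section 5, and Section 6 lists what remains open.

\section{Preliminaries}
We collect the facts about Lorentzian polynomials that we need and translate the problem into a question about arrays of letters.

\subsection{Bounded ratios}
Let $H(n,k)$ be the set of vectors $\alpha\in\mathbb Z_{\ge0}^k$ with coordinate sum $n$, and let $e_1,\dots,e_k$ be the standard basis vectors. With the normalization of the Introduction, a form with all $c_\alpha>0$ is Lorentzian if and only if the matrix
\[
Q_\beta=\big(c_{\beta+e_i+e_j}\big)_{i,j=1}^k
\]
has exactly one positive eigenvalue for every $\beta\in H(n-2,k)$.

\begin{defn}
The ratio \eqref{eq:R} is \emph{bounded} if it is bounded from above on the Lorentzian forms of degree $n$ in $k$ variables with positive coefficients. Its \emph{numerator} and \emph{denominator} are
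\[
N=\prod_{\gamma_\alpha>0}c_\alpha^{\gamma_\alpha},\qquad D=\prod_{\gamma_\alpha<0}c_\alpha^{-\gamma_\alpha}.
\]
\end{defn}

All our upper bounds come from the two standard inequalities below (see \cite{BH,HHSW}). We include the short proof.

\begin{lem}\label{l:ineq}
Let $f$ be Lorentzian, let $\beta\in H(n-2,k)$, and let $i,j,l$ be distinct. Then
\begin{align}
c_{\beta+2e_i}\,c_{\beta+2e_j}&\le c_{\beta+e_i+e_j}^2,\label{eq:newton}\\
c_{\beta+2e_i}\,c_{\beta+e_j+e_l}&\le 2\,c_{\beta+e_i+e_j}\,c_{\beta+e_i+e_l}.\label{eq:tri}
\end{align}
\end{lem}
\begin{proof}
Write $Q=Q_\beta$. Since $Q_{ii}>0$, the form $Q$ is negative semidefinite on the $Q$-orthogonal complement of $e_i$. Hence $(e_i^TQv)^2\ge Q_{ii}\,v^TQv$ for all $v$. The choice $v=e_j$ gives \eqref{eq:newton}. For $v=e_j/Q_{ij}+e_l/Q_{il}$ we have $e_i^TQv=2$ and $v^TQv\ge 2Q_{jl}/(Q_{ij}Q_{il})$, which gives \eqref{eq:tri}.
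\end{proof}

A \emph{triangular ratio} is a ratio of the form
\[
\frac{c_{\beta+2e_i}\,c_{\beta+e_j+e_l}}{c_{\beta+e_i+e_j}\,c_{\beta+e_i+e_l}}.
\]

\subsection{Products of linear forms and arrays}
For an $n\times k$ matrix $A=(a_{ri})$ with positive entries put
\[
f_A=\prod_{r=1}^n\big(a_{r1}x_1+\dots+a_{rk}x_k\big).
\]
This form is stable and therefore Lorentzian \cite[Proposition 2.2]{BH}.

A \emph{word} is a sequence $u=u_1\dots u_n$ of \emph{letters} from $\{1,\dots,k\}$. Its \emph{content} is the vector $e_{u_1}+\dots+e_{u_n}$. The coefficients of $f_A$ are
\begin{equation}\label{eq:words}
c_\alpha=\alpha!\sum_{u\text{ of content }\alpha}a_{1u_1}a_{2u_2}\cdots a_{nu_n}.
\end{equation}
In examples we write $[u]$ for $c_\alpha$, where $\alpha$ is the content of $u$. Thus $[1145]=c_{2e_1+e_4+e_5}$.

An \emph{array} is a list of words, written as rows one below another. Its \emph{profile} is the $n\times k$ matrix $X$ in which $X_{ri}$ is the number of letters $i$ in the $r$th column of the array. For a polynomial $P$ in the variables $a_{ri}$, let $\supp P$ be the set of its exponent matrices, and let $\Newt P$ be the convex hull of $\supp P$. By \eqref{eq:words},
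\begin{equation}\label{eq:supp}
\supp\big(c_{\alpha^1}\cdots c_{\alpha^m}\big)=\{\text{profiles of arrays with row contents }\alpha^1,\dots,\alpha^m\}.
\end{equation}

\subsection{The subtraction-free conjecture}
\begin{defn}[{\cite[Definition 11.1]{BRS}}]
A ratio with numerator $N$ and denominator $D$ is \emph{subtraction-free} if there is a constant $C>0$ such that $CD-N$, evaluated at $f_A$ and expanded in the variables $a_{ri}$, has only nonnegative coefficients.
\end{defn}

Since $N$ and $D$ have nonnegative coefficients, this is equivalent to
\begin{equation}\label{eq:sf}
\supp N\subseteq\supp D.
\end{equation}
In terms of \eqref{eq:supp}, every array for the numerator must turn into an array for the denominator after letters are permuted within columns. We formulate the proposal of \cite[Section 11]{BRS} separately for each pair $(n,k)$.

\begin{conj}\label{conj}
Every bounded ratio \eqref{eq:R} of degree $n$ in $k$ variables is subtraction-free.
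\end{conj}

One could also assume boundedness only on the products $f_A$. Our results hold for both versions: the positive result uses only this weaker hypothesis, and all counterexamples are bounded on all Lorentzian forms. Rescaling each $c_\alpha$ by a positive constant, for instance by $\alpha!$, affects neither property.

\section{Cases in which the conjecture holds}
We first pass from boundedness to a real three-way table, and then round this table.

\subsection{Newton polytopes}
The following criterion is proved by substituting powers $t^{w_i}$ for the variables and letting $t\to\infty$.

\begin{prop}[{\cite[Proposition 3.2]{SG}}]\label{p:newton}
Let $P_1$ and $P_2$ be nonzero polynomials with nonnegative coefficients. Then $P_1/P_2$ is bounded on the open positive orthant if and only if $\Newt P_1\subseteq\Newt P_2$.
\end{prop}

Suppose that $R$ is bounded on the products $f_A$. Comparing total degrees, we see that $N$ and $D$ have the same number of factors, counted with multiplicity. We call it the \emph{number of factors} of $R$.

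\subsection{Tables with two layers}
\begin{thm}\label{t:two}
Let $R$ be a ratio of degree $n$ in $k$ variables that is bounded on the products $f_A$, and let $m$ be its number of factors. If $\min(m,n,k)\le2$, then $R$ is subtraction-free.
\end{thm}
\begin{proof}
The case $m=0$ is trivial. Let $D=c_{\alpha^1}\cdots c_{\alpha^m}$ and $X\in\supp N$. By Proposition~\ref{p:newton}, $X$ lies in $\Newt D$, which is the Minkowski sum of the polytopes $\Newt c_{\alpha^h}$. Every point of $\Newt c_\alpha$ is a nonnegative matrix with row sums $1$ and column sums $\alpha_1,\dots,\alpha_k$. Hence there is a nonnegative real $m\times n\times k$ table $(y_{hri})$ with
\begin{equation}\label{eq:table}
\sum_i y_{hri}=1,\qquad \sum_r y_{hri}=\alpha^h_i,\qquad \sum_h y_{hri}=X_{ri}.
\end{equation}
A nonnegative integer solution of \eqref{eq:table} is the same thing as an array with row contents $\alpha^1,\dots,\alpha^m$ and profile $X$. So it suffices to find an integer solution.

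If one of the three indices takes a single value, then every entry is a line sum and is already an integer. If one of them takes two values, the table consists of two layers $Y$ and $Y'$. The matrix $M=Y+Y'$ is integral, the row and column sums of $Y$ are integers, and $0\le Y\le M$ entrywise. The incidence matrix of a bipartite graph is totally unimodular \cite[Chapter 19]{Sch}, so there is an integer matrix $\widehat Y$ with the same row and column sums as $Y$ and with $0\le\widehat Y\le M$. The layers $\widehat Y$ and $M-\widehat Y$ form an integer solution of \eqref{eq:table}.
\end{proof}

\section{Properties of the cyclic ratios}
In this section $k\ge3$, $q\ge2$, $p\ge1$ and $n=pq$. Letters are read modulo $k$.

\subsection{Boundedness}
For a letter $i$ and $0\le s\le n$ put
\[
b_i(s)=c_{se_i+(n-s)e_{i+1}}.
\]
Note that $b_i(0)=b_{i+1}(n)$.

\begin{defn}
The \emph{cyclic ratio} with parameters $n,k,q$ is
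\begin{equation}\label{eq:cyc}
R_{n,k,q}=\prod_{i=1}^k\prod_{j=1}^{p}\frac{b_i(qj)}{b_i(qj-1)}.
\end{equation}
\end{defn}

No cancellation occurs in \eqref{eq:cyc}. Indeed, $b_i(qj-1)$ involves both letters $i$ and $i+1$, this pair of letters determines $i$ because $k\ge3$, and $q$ does not divide $qj-1$.

\begin{prop}\label{p:cyc}
The ratio $R_{n,k,q}$ is at most $1$ on Lorentzian forms. If $q$ divides $d\ge 1$, then $R_{n,k,q}^{\,d}$ is subtraction-free.
\end{prop}
\begin{proof}
By \eqref{eq:newton}, the quotient $\rho_i(s)=b_i(s)/b_i(s-1)$ is nonincreasing in $s$. Therefore
\[
\prod_{j=1}^p\rho_i(qj)^q\le\prod_{s=1}^n\rho_i(s)=\frac{b_i(n)}{b_i(0)}.
\]
This says that $N_i\le D_i$, where
\[
N_i=b_i(0)\,b_i(n)^{q-1}\prod_{j=1}^{p-1}b_i(qj)^q,\qquad D_i=\prod_{j=1}^pb_i(qj-1)^q.
\]
Let $N$ and $D$ be the numerator and the denominator of \eqref{eq:cyc}. Then $\prod_iN_i=N^q$ and $\prod_iD_i=D^q$, so $N\le D$.

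The ratio $N_i/D_i$ is a bounded ratio of coefficients of a binary form in $x_i$ and $x_{i+1}$. By Theorem~\ref{t:two}, $\supp N_i\subseteq\supp D_i$. Supports add under multiplication of polynomials with nonnegative coefficients, so $\supp N^d\subseteq\supp D^d$ whenever $q\mid d$.
\end{proof}

\subsection{Configurations and maximal words}
We now choose weights for which the leading terms of $N$ and $D$ have the same degree and can be listed completely.

\begin{defn}
A \emph{$q$-configuration} is a real $n\times k$ matrix $Z=(z_{ri})$ such that
\begin{enumerate}
\item every row has sum zero;
\item every number that occurs in a column occurs in that column exactly $q$ times.
\end{enumerate}
The $i$th column divides the positions $1,\dots,n$ into \emph{blocks} $B_{i1},\dots,B_{ip}$ of size $q$, on which it takes the values $\zeta_{i1}>\dots>\zeta_{ip}$.
\end{defn}

Fix such a matrix $Z$. By condition (1) there are real numbers $w_{ri}$ with
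\[
w_{ri}-w_{r,i+1}=z_{ri}\qquad\text{for all }r,i.
\]
The \emph{weight} of a word is $\wt(u)=\sum_r w_{ru_r}$. A word is \emph{maximal} if no word of the same content has larger weight. The total weight of the rows of an array depends only on its profile.

Let $U_{ij}$ be the word with the letter $i$ at the positions in $B_{i1}\cup\dots\cup B_{ij}$ and the letter $i+1$ elsewhere.

\begin{lem}\label{l:max}
(1) The word $U_{ij}$ is the only maximal word for the factor $b_i(qj)$.

(2) The maximal words for $b_i(qj-1)$ are obtained from $U_{ij}$ by changing $i$ to $i+1$ at one position of $B_{ij}$.

(3) The sum of the maximal weights over the factors of the numerator of $R_{n,k,q}$ equals the corresponding sum for the denominator.
\end{lem}
\begin{proof}
A word with the letter $i$ on a set $S$ of positions and $i+1$ elsewhere has weight $\sum_rw_{r,i+1}+\sum_{r\in S}z_{ri}$. For given $|S|$ this is largest exactly when $S$ picks the $|S|$ largest entries of the $i$th column of $Z$. This proves (1) and (2). The words in (2) have weight $\wt(U_{ij})-\zeta_{ij}$, and
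\[
\sum_{i,j}\zeta_{ij}=\frac1q\sum_{r,i}z_{ri}=0,
\]
which proves (3).
\end{proof}

\begin{prop}\label{p:obs}
Suppose that $R_{n,k,q}^{\,d}$ is subtraction-free for some $d\ge1$. Then for every $q$-configuration of size $n\times k$ there are nonnegative integers $t_1,\dots,t_n$ such that
\begin{equation}\label{eq:blocks}
\sum_{r\in B_{ij}}t_r=d\qquad\text{for all }i,j.
\end{equation}
\end{prop}
\begin{proof}
Consider the array that contains each word $U_{ij}$ exactly $d$ times. Its profile $X$ lies in $\supp N^d$, and hence in $\supp D^d$. So there is a second array with profile $X$ that has $d$ rows for each factor $b_i(qj-1)$. The two arrays have the same total weight. By Lemma~\ref{l:max}(3), every row of the second array is therefore maximal.

By Lemma~\ref{l:max}(2), the second array arises from the first by changing, in each copy of $U_{ij}$, one letter $i$ at a position of $B_{ij}$ to $i+1$. Let $t_{ri}$ be the number of changes from $i$ to $i+1$ made at position $r$. Then $\sum_{r\in B_{ij}}t_{ri}=d$. The number of letters $i$ in the $r$th column changes by $t_{r,i-1}-t_{ri}$, and this is zero because the profiles agree. Thus $t_{ri}$ does not depend on $i$, and its common value $t_r$ satisfies \eqref{eq:blocks}.
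\end{proof}

For $q=2$ the blocks are the edges of a graph on the positions. If $d=1$, then \eqref{eq:blocks} is a proper $2$-coloring of this graph, and we obtain the following.

\begin{cor}\label{c:odd}
If the graph of some $2$-configuration of size $n\times k$ has an odd cycle, then $R_{n,k,2}$ is not subtraction-free.
\end{cor}

\section{Counterexamples}
\subsection{Explicit ratios}
\begin{thm}\label{t:main}
The following inequalities hold for all Lorentzian forms of the indicated degree $n$ in $k$ variables. None of the four ratios is subtraction-free.
\begin{enumerate}
\item For $n=4$, $k=6$:
\[
\frac{[2256][3346][1145]}{[1256][2346][1345]}\le 8.
\]
\item For $n=3$, $k=7$:
\[
\frac{[567]^2[111][222][333][444]}{[125][345][136][246][147][237]}\le 64.
\]
\item For $n=6$, $k=4$: $R_{6,4,2}\le1$.
\item For $n=10$, $k=3$:
\[
R_{10,3,2}=\prod_{j=1}^5\frac{c_{(2j,10-2j,0)}\;c_{(0,2j,10-2j)}\;c_{(10-2j,0,2j)}}{c_{(2j-1,11-2j,0)}\;c_{(0,2j-1,11-2j)}\;c_{(11-2j,0,2j-1)}}\le1.
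\]
\end{enumerate}
\end{thm}
\begin{proof}
(1) Inequality \eqref{eq:tri} gives
\begin{align*}
[2256][1456]&\le2\,[1256][2456],\\
[3346][2456]&\le2\,[2346][3456],\\
[1145][3456]&\le2\,[1345][1456].
\end{align*}
Multiplying and canceling $[1456][2456][3456]$, we get the bound. The array
\[
\begin{matrix}
2&2&6&5\\
4&3&3&6\\
1&5&1&4
\end{matrix}
\]
has the row contents of the numerator. Suppose that its columns can be rearranged so that the three rows have the contents of $1256$, $2346$ and $1345$, in this order. Then the letters $2,6$ go to rows $1,2$, the letters $3,4$ go to rows $2,3$, and the letters $1,5$ go to rows $3,1$. Every column contains one letter of each of these three kinds. Hence it admits exactly two arrangements: the displayed order of the kinds in the first column, and the one in which each letter goes to its other permitted row. The two copies of a letter must go to different rows, so two columns that share a letter use different arrangements. But any two of the first three columns share a letter, which is a contradiction.

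(2) For $s\in\{1,2,3,4\}$, inequality \eqref{eq:tri} gives
\begin{align*}
[ss5][567]&\le2\,[s56][s57],\\
[sss][s56]&\le2\,[ss5][ss6],\\
[sss][s57]&\le2\,[ss5][ss7],
\end{align*}
and therefore $[567][sss]^2\le8\,[ss5][ss6][ss7]$. Multiply over $s$, and apply \eqref{eq:newton} in the form $[ssl][s's'l]\le[ss'l]^2$ for each of the six factors $[ss'l]$ of the denominator. The result is $N^2\le8^4D^2$, which is the stated bound.

Now take the array with rows $567$, $567$, $111$, $222$, $333$, $444$, and suppose that an array for the denominator has the same profile. For $h=1,2,3$, the letter $4+h$ can appear only in column $h$. A letter $s\le4$ appears once in each column. It also appears in exactly one row containing $4+h$; let $\pi_s(h)$ be its column in that row. Then $\pi_s$ is a permutation of $\{1,2,3\}$ without fixed points, so it is one of the two $3$-cycles. Any two letters $s,s'\le4$ share a row, in which they occupy different columns. Hence $\pi_1,\dots,\pi_4$ are pairwise distinct, which is impossible.

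(3), (4) The bounds are given by Proposition~\ref{p:cyc}. The transposes of the matrices
\[
\left(\begin{array}{rrrrrr}
0&0&1&1&-1&-1\\
2&0&0&-1&-1&2\\
-2&1&-2&0&1&0\\
0&-1&1&0&1&-1
\end{array}\right)
\]
and
\[
\left(\begin{array}{rrrrrrrrrr}
0&-5&-5&2&-2&-2&2&-1&-1&0\\
-1&4&-1&-4&0&-4&1&4&1&0\\
1&1&6&2&2&6&-3&-3&0&0
\end{array}\right)
\]
are $2$-configurations: as displayed, each column sums to zero, and each number in a row occurs in it twice. In both cases $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$ are blocks, so Corollary~\ref{c:odd} applies.
\end{proof}

\begin{cor}\label{c:range}
Conjecture~\ref{conj} holds if $n\le2$ or $k\le2$. It fails if $n\ge n_0$ and $k\ge k_0$, where $(n_0,k_0)$ is any of the pairs
\[
(3,7),\quad(4,6),\quad(6,4),\quad(10,3).
\]
\end{cor}
\begin{proof}
The first statement follows from Theorem~\ref{t:two}. For the second, we extend a counterexample $R$ from $(n,k)$ to $(n,k+1)$ and to $(n+1,k)$.

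Setting $x_{k+1}=0$ preserves the Lorentzian property, and an unused letter does not change the arrays. So $R$ itself is a counterexample for $(n,k+1)$.

Next replace every $c_\alpha$ in $R$ by $c_{\alpha+e_1}$. The new ratio is bounded, because $\partial f/\partial x_1$ is Lorentzian when $f$ is. Take an array whose profile lies in $\supp N\setminus\supp D$, and append a column consisting of the letter $1$. An array for the new denominator with the same profile must have the same last column. Deleting that column would give an array for $D$ with the original profile, and no such array exists.
\end{proof}

\subsection{Powers of ternary ratios}
By Proposition~\ref{p:cyc}, the square of $R_{10,3,2}$ is subtraction-free. However, no single exponent works for all ternary ratios.

\begin{thm}\label{t:power}
Let $L\ge1$, $q=2^L$ and $n=3(L+1)q$. The bounded ratio $R=R_{n,3,q}$ has the property that $R^d$, for $d\ge 1$, is subtraction-free if and only if $2^L$ divides $d$.
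\end{thm}
\begin{proof}
Sufficiency is part of Proposition~\ref{p:cyc}. For necessity we construct a $q$-configuration. The $3(L+1)$ numbers
\[
v_{g,j}=g\cdot(-2)^j,\qquad g\in\{3,5,-8\},\quad0\le j\le L,
\]
are distinct. Each of the triples
\[
T_{g,j}=(v_{g,j},\,v_{g,j},\,v_{g,j+1})\quad(0\le j<L),\qquad T_*=(v_{3,L},\,v_{5,L},\,v_{-8,L})
\]
has sum zero. Put
\[
\mu_j=\frac q3\Big(1-\big(-\tfrac12\big)^{j+1}\Big)\quad(0\le j<L),\qquad\mu_*=q-\mu_{L-1}.
\]
These are positive integers, with $2\mu_0=q$ and $2\mu_j+\mu_{j-1}=q$ for $1\le j<L$. Let the rows of $Z$ be the three cyclic shifts of each $T_{g,j}$, each taken $\mu_j$ times, and the three cyclic shifts of $T_*$, each taken $\mu_*$ times. Every number $v_{g,j}$ then occurs exactly $q$ times in every column. Thus $Z$ is a $q$-configuration of size $n\times3$.

Suppose that $R^d$ is subtraction-free, and let $t_1,\dots,t_n$ be as in Proposition~\ref{p:obs}. Let $\tau_j$ be the sum of $t_r$ over the rows that come from $T_{3,j}$. Adding the three equations \eqref{eq:blocks} for the blocks with value $v_{3,j}$, we get
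\[
2\tau_0=3d,\qquad2\tau_j+\tau_{j-1}=3d\quad(1\le j<L).
\]
Hence $\tau_{L-1}=d\big(1-(-\frac12)^L\big)$. Since $\tau_{L-1}$ is an integer, $2^L$ divides $d$.
\end{proof}

\subsection{Common factors and triangular ratios}
The first ratio of Theorem~\ref{t:main} is a product of three triangular ratios, each of which is subtraction-free by Theorem~\ref{t:two}. There the property is lost when a common factor is canceled. The next theorem shows that cancellation is not the only cause.

\begin{thm}\label{t:factor}
Let $N$ and $D$ be the numerator and the denominator of the bounded ratio $R_{12,3,2}$. For every product $F$ of coefficients $c_\alpha$,
\[
\supp(NF)\not\subseteq\supp(DF).
\]
Consequently, $R_{12,3,2}$ is not a product of subtraction-free ratios. In particular, it is not a product of triangular ratios with nonnegative integer ex\-po\-nents.
\end{thm}
\begin{proof}
Color the edges of the complete graph $K_4$ properly with the colors $1,2,3$, and label the six edges by real numbers that are linearly independent over $\mathbb Q$. For a vertex $P$, let $\xi_{Pi}$ be the label of the edge of color $i$ at $P$, and put
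\[
\eta_{Pi}=\xi_{Pi}-\tfrac12(\xi_{P1}+\xi_{P2}+\xi_{P3}).
\]
These numbers have the following property.
\begin{itemize}
\item[$(*)$] If a signed sum of at most three of the numbers $\xi_{Pi},\eta_{Pi}$ is zero, then for each vertex $P$ the number $\kappa_P$ of its terms of the form $\pm\eta_{Pi}$ is even.
\end{itemize}
Indeed, the label of the edge $PP'$ has a coefficient in $\frac12(\kappa_P+\kappa_{P'})+\mathbb Z$ in the sum. So all four numbers $\kappa_P$ have the same parity, and they cannot all be odd because there are at most three terms.

Index twelve positions by the pairs $r=(P,h)$ with $h\in\{1,2,3\}$, and set $z_{ri}=\xi_{Pi}$ if $i=h$ and $z_{ri}=\eta_{Pi}$ otherwise. Each row of $Z$ has sum zero. The $i$th column contains the two labels of color $i$ and the four numbers $\eta_{Pi}$, each of them twice. These six numbers are distinct, by $(*)$ and the independence of the labels. Hence $Z$ is a $2$-configuration, and we use its weights $w_{ri}$ from Section 4.

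Fix a vertex $P_0$. Define $\varepsilon_{ri}\in\mathbb Z/2$ to be $1$ if $z_{ri}=\eta_{P_0i}$ and $0$ otherwise. Each row of $(\varepsilon_{ri})$ has zero or two nonzero entries. So there are $\omega_{ri}\in\mathbb Z/2$ with $\omega_{ri}-\omega_{r,i+1}=\varepsilon_{ri}$. We call $\sum_r\omega_{ru_r}$ the \emph{parity} of the word $u$. The total parity of an array depends only on its profile.

We claim that two maximal words $u,u'$ of the same content have the same parity. Draw an arc $u_r\to u'_r$ for every position $r$ at which they differ. This digraph on three letters is balanced, so it splits into directed cycles of length two or three. Applying the changes of a single cycle to $u$ preserves the content, and so cannot increase the weight. All the cycles together change the weight by zero, so each one does. A cycle of length two therefore gives a relation $z_{ri}=z_{r'i}$, and a cycle of length three gives a relation $z_{r1}+z_{r'2}+z_{r''3}=0$. By $(*)$, the corresponding numbers $\varepsilon$ add up to zero. Thus no cycle changes the parity, which proves the claim.

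By Lemma~\ref{l:max}, the parities of the maximal words for $b_i(2j)$ and $b_i(2j-1)$ differ exactly when $\zeta_{ij}=\eta_{P_0i}$. This happens for three pairs $(i,j)$. Now choose a maximal word for every factor of $NF$, and let $X$ be the profile of the resulting array. If an array for $DF$ had profile $X$, then by Lemma~\ref{l:max}(3) all of its rows would be maximal. The factors of $F$ would contribute equal parities to both arrays, so the total parities would differ by $3\equiv1\pmod 2$. This contradicts the equality of the profiles.

Finally, suppose that $R_{12,3,2}$ is a product of subtraction-free ratios $N_h/D_h$. Then $\prod_hN_h=NF$ and $\prod_hD_h=DF$ for some product $F$ of coefficients, and \eqref{eq:sf} gives $\supp(NF)\subseteq\supp(DF)$. We have just excluded this.
\end{proof}

Thus the triangular ratios, which generate the ternary cone of bounded ratios over the reals \cite{BRS,C1}, do not generate its semigroup of integer points in degree $12$.

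\section{Concluding Remarks}
Corollary~\ref{c:range} leaves fourteen pairs $(n,k)$ undecided: $k=3$ with $3\le n\le9$; $k\in\{4,5\}$ with $3\le n\le5$; and $(n,k)=(3,6)$. We do not claim that the degrees in our ternary examples, or the number of variables in our cubic example, are the smallest possible.

Two weaker forms of Conjecture~\ref{conj} are consistent with our results. The first says that every bounded ratio has some subtraction-free power. By Theorem~\ref{t:power}, the exponent would have to depend on the ratio, even for ternary forms. The second restricts the conjecture to the primitive integer generators of the extreme rays of the cone of bounded ratios. All of our examples are obtained from the inequalities of Lemma~\ref{l:ineq} by multiplying and extracting roots, so they do not address this form. Finally, Theorem~\ref{t:two} says nothing about the size of the constant $C$. In particular, it does not decide the conjecture in \cite{HHSW} for quadratic forms, where this constant is prescribed.

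\end{document}
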